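\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\VAR}{\textnormal{VAR}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bs}{\bar{s}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{~\hfill$\bullet$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Embedding Capacity of Information Flows:\\ An Exact Formula and the Optimal Approximation Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The embedding capacity $C^\ast$ of two independent point processes is the largest fraction of their points that can be paired under a causal delay constraint. For identically distributed renewal processes, Marano, Matta, He and Tong approximated $C^\ast$ by a closed form $C$ involving the renewal function, without a bound on the error. We prove that $C\le C^\ast<\kappa\,C$, with $\kappa=1.13935\ldots$, for every delay and every interarrival density with finite mean. Both constants are the best possible. The starting point is an exact formula, which also covers unequal and non-renewal stationary traffic: the optimal matching rate is the product of the two traffic rates and the throughput of a finite dam, filled by the interarrivals of one process and drained by those of the other. We deduce that the large-delay scaling law and the variability ordering, known for the approximation, hold for the true capacity.
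\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{wo} nodes transmit at the epochs of independent point processes $\cS$ and $\cT$. An epoch of $\cS$ may be paired with an epoch of $\cT$ that follows it by at most $\Delta$, and no epoch may be used twice. The largest long-run fraction of paired epochs is the \emph{embedding capacity} $C^\ast$. Can it be expressed exactly for general traffic? How far can it be from the closed form used to estimate it?

That closed form is the main result of Marano, Matta, He and Tong~\cite[Th.~3]{MMHT}. For independent and identically distributed (i.i.d.) renewal processes of rate $\lambda$, whose interarrivals have finite variance, they proposed
\begin{equation}
C^\ast\approx C:=\frac{\lambda\Delta}{1+\dfrac{2}{\lambda\Delta}\displaystyle\int_0^{\lambda\Delta}m(t)\,dt},
\label{eq:C}
\end{equation}
where $m(t)$ is the renewal function at unit rate. The formula comes from dropping the off-diagonal terms of an infinite linear system. It is supported by two limiting regimes and by simulation, but neither the sign nor the size of its error is established there. This paper determines both.

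\subsection{Summary of Results}
Our main result (Theorem~\ref{th:sharp}) is
\[
C\le C^\ast<\kappa\,C,\qquad
\kappa=\max_{z>0}\frac{(z+2)(z-1+e^{-z})}{z^2}=1.13935\ldots
\]
It needs no moment beyond the mean. For each value of $\lambda\Delta$, Poisson traffic attains the lower bound and hyperexponential traffic approaches the upper one.

The proof rests on an exact reduction of the matching problem to a finite dam (Theorem~\ref{th:dam}). The reduction allows different laws at the two nodes and dependent interarrivals, two extensions left open in~\cite{MMHT}. For i.i.d.\ renewal processes it becomes
\[
C^\ast=\lambda\,(\Delta-2\,\E[W]),\qquad W\stackrel{d}{=}(\Delta-X-W)^+,
\]
where $X$ is an interarrival. It also yields a variational formula (Theorem~\ref{th:var}), the scaling law of $C^\ast$ (Corollary~\ref{cor:scaling}), and the ordering of $C^\ast$ by variability (Theorem~\ref{th:order}).

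\subsection{Relevance to Secure Networking}
A relay can hide a flow from timing analysis by sending it inside independent transmission schedules, and $C^\ast$ is the largest share of the traffic that such a flow can occupy~\cite{HeTong,VHT}. The two parties need opposite guarantees. The relay learns from $C\le C^\ast$ that the share~(\ref{eq:C}) is always achievable. The analyst learns from $C^\ast<\kappa C$ that a flow hidden in such schedules exceeds this share by less than $14\%$.

\subsection{Related Work \& Organization}
The closest work is~\cite{MMHT}. Besides~(\ref{eq:C}), it gives an exact integral equation for i.i.d.\ renewal traffic with finite variance, and it proves a scaling law and a variability ordering for $C$. The Poisson case was solved in~\cite{HeTong,VHT}. It reappears as the matching number of one-dimensional random geometric graphs~\cite{Sentenac}, recently extended to unequal ranges in~\cite{Ameen}.

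The same model describes an inventory of items with shelf life $\Delta$. There, when one stream is Poisson, connections with dams and with queues of impatient customers go back to Kaspi and Perry~\cite{KP83,KP84}; see also~\cite{BKPS}. Batch Markovian arrivals are analyzed by fluid-flow methods in~\cite{WHE}. Theorem~\ref{th:dam} requires no Poisson or Markov structure. The equation for $W$ is a case of the Lindley-type equation studied by Vlasiou~\cite{Vlasiou} for alternating service. The number $1/\kappa=0.877\ldots$ is known in statistics as the worst efficiency of the sample mean under positively correlated first-order autoregressive noise~\cite{Chipman}. Our extremal example is a counterpart of that computation, and the new point is that no renewal law is worse.

Section~\ref{sec:form} sets up the problem and Sect.~\ref{sec:main} states the results. Section~\ref{sec:proof} contains the main proofs, Sect.~\ref{sec:ex} the examples, and Sect.~\ref{sec:order} the ordering. Section~\ref{sec:concl} concludes. The appendices prove Theorem~\ref{th:dam} and some elementary inequalities.

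\section{Problem Formulation}
\label{sec:form}
Let $\cS=(S_1,S_2,\dots)$ and $\cT=(T_1,T_2,\dots)$ be the epochs in $[0,\infty)$ of two independent point processes, with rates $\lambda_S,\lambda_T\in(0,\infty)$. Fix $\Delta>0$. We write $x^+=\max(x,0)$, and $\E[Z;A]$ for the expectation of $Z$ restricted to the event $A$.

\begin{definition}[Embedding capacity~\cite{MMHT}]
A matching is a set of disjoint pairs $(S_i,T_j)$ with $0\le T_j-S_i\le\Delta$. An embedding policy selects a matching for each realization. Its efficiency is the almost sure limit, assumed to exist, of the fraction of matched points among all points in $[0,t)$. The embedding capacity $C^\ast$ is the supremum of the efficiencies.
\end{definition}

\begin{definition}[Traffic models]
The traffic is \emph{renewal} if $\cS$ and $\cT$ are renewal processes, with arbitrary initial delays, whose interarrivals $X$ and $Y$ have densities. It is \emph{i.i.d.\ renewal} if moreover $X\stackrel{d}{=}Y$; the common rate is then $\lambda$. The traffic is \emph{stationary} if $\cS$ and $\cT$ are restrictions of simple time-stationary point processes on the line, and the pair is ergodic.
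\end{definition}

In either model, $(X_n)_{n\in\mathbb{Z}}$ and $(Y_n)_{n\in\mathbb{Z}}$ denote independent stationary sequences distributed as the interarrivals of $\cS$ and $\cT$. For stationary traffic these are taken under the Palm distributions~\cite{BB}.

For i.i.d.\ renewal traffic put $\Sigma_n=X_1+\dots+X_n$, with $\Sigma_0=0$. The unit-rate renewal function is $m(t)=\sum_{n\ge1}\Pr[\lambda\Sigma_n\le t]$, the renewal density is $\rho(t)=\lambda m'(\lambda t)$, and the dispersion index is $\gamma=\lambda^2\VAR[X]\le\infty$.

\section{Characterization of the Embedding Capacity}
\label{sec:main}

\subsection{Optimal Embedding Policy}
The Bounded Greedy Match (BGM) scans $\cS$ in increasing order and pairs $S_i$ with the earliest unused point of $\cT$ in $[S_i,S_i+\Delta]$, if there is one. On finite streams it returns a matching of maximum size~\cite{Glover,Blum}. Let $M(t)$ be this size for the points in $[0,t)$. Among those points BGM matches at least $2M(t)$, and no policy matches more than $2M(t+\Delta)$. Hence
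\begin{equation}
C^\ast=\frac{2r}{\lambda_S+\lambda_T}\qquad\text{whenever } M(t)/t\to r\ \text{a.s., with $r$ constant.}
\label{eq:rate}
\end{equation}

\subsection{Embedding Capacity in Terms of a Finite Dam}
Consider a dam of size $\Delta$. At step $n$ it receives the amount $Y_n$, loses any overflow, and then releases as much as it can of a demand $X_n$. Its contents before and after the release are
\begin{equation}
B_n=\min(W_{n-1}+Y_n,\Delta),\qquad W_n=(B_n-X_n)^+ .
\label{eq:dam}
\end{equation}
Let $O_n=\sum_{i=1}^n(B_i-W_i)$ be the total release and put $I_n=O_n+W_n$. Then $O_0=0$, $I_0=W_0$, and
\begin{equation}
I_n=\min(I_{n-1}+Y_n,\,O_{n-1}+\Delta),\qquad O_n=\min(O_{n-1}+X_n,\,I_n).
\label{eq:cum}
\end{equation}
This recursion is monotone and commutes with adding a constant to both variables. Therefore \emph{changing the initial content changes $O_n$ by at most $\Delta$.}

As in Loynes' construction~\cite{Loynes}, start the dam empty at time $-k$. The contents increase with $k$, and their limit is a stationary solution of~(\ref{eq:dam}). We define the \emph{throughput} as
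\begin{equation}
D=\E[B_0-W_0]=\lim_{n\to\infty}\E[O_n]/n .
\label{eq:D}
\end{equation}
The first expression refers to the stationary solution, and the second holds for any initial content.

\subsection{Main Results}
The first theorem is proved in Appendix~\ref{app:dam}.

\begin{theorem}[Exact value of $C^\ast$]
\label{th:dam}
$a)$ For renewal traffic and for stationary traffic,
\[
C^\ast=\frac{2\lambda_S\lambda_T}{\lambda_S+\lambda_T}\,D .
\]
$b)$ For i.i.d.\ renewal traffic the equation
\begin{equation}
W\stackrel{d}{=}(\Delta-X-W)^+,\qquad W\ge0\ \text{independent of } X,
\label{eq:W}
\end{equation}
has a solution, and every solution satisfies $C^\ast=\lambda D=\lambda(\Delta-2\,\E[W])$.
\end{theorem}

The remaining results of this section concern i.i.d.\ renewal traffic. On the real space $L^2[0,\Delta]$ define
\[
(Lf)(t)=f(t)+\int_0^\Delta\rho(|t-s|)f(s)\,ds .
\]

\begin{theorem}[Variational formula]
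\label{th:var}
The equation $Lg=1$ has a solution, every solution satisfies $C^\ast=\lambda\int_0^\Delta g(t)\,dt$, and
\begin{equation}
C^\ast=\lambda\max_{f\in L^2[0,\Delta]}\big\{2\langle1,f\rangle-\langle f,Lf\rangle\big\}.
\label{eq:var}
\end{equation}
Restricting the maximum to constant functions gives $C$.
\end{theorem}

The equation $Lg=1$ is a time-domain form of~\cite[Th.~2]{MMHT}, obtained here without the variance assumption. To state the main result, let
\[
\varphi(z)=\int_0^1(1-t)e^{-zt}dt=\frac{z-1+e^{-z}}{z^2},\qquad R(z)=(z+2)\varphi(z),\qquad \kappa=\max_{z>0}R(z).
\]
The maximum is attained at the positive root $z_\ast\approx2.688$ of $(4-z)e^z=z^2+3z+4$; see Appendix~\ref{app:ineq}. The numerical estimates below use only $\kappa\ge R(2.7)>1.139$.

\begin{theorem}[Optimal approximation bound]
\label{th:sharp}
For i.i.d.\ renewal traffic and every $\Delta>0$,
\[
C\le C^\ast<\kappa\,C .
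\]
For each fixed $\lambda$ and $\Delta$, the ratio $C^\ast/C$ has minimum $1$ and supremum $\kappa$ over interarrival densities.
\end{theorem}

\begin{corollary}[Scaling law for $C^\ast$]
\label{cor:scaling}
For a fixed interarrival density, $\lambda\Delta\,(1-C^\ast)\to\gamma$ as $\Delta\to\infty$. This includes the case $\gamma=\infty$.
\end{corollary}

\begin{remark}
For the stationary version of $\cS$ and $\int_0^\Delta f=1$, the sum $\sum_if(S_i)$ is an unbiased estimator of $\lambda$ with second moment $\lambda\langle f,Lf\rangle$. By~(\ref{eq:var}) the best such estimator has second moment $\lambda^2/C^\ast$, while plain counting gives $\lambda^2/C$. This explains why the constant of~\cite{Chipman} appears.
\end{remark}

\section{Proofs of Theorems 2--3 via the Dam}
\label{sec:proof}
We choose the time unit so that $\Delta=1$, and write $\bx=1-x$. Let
\[
V(t)=\sum_{n\ge0}\E[(t-\Sigma_n)^+],\qquad t\ge0 .
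\]
This function is convex, vanishes at $0$, and is the smallest nonnegative function satisfying
\begin{equation}
V(t)\ge t+\E[V(t-X);X<t],
\label{eq:renewal}
\end{equation}
which it does with equality. The same is true on the interval $[0,1]$ alone. By~(\ref{eq:C}) and Theorem~\ref{th:dam},
\begin{equation}
C=\frac{\lambda}{2V(1)-1},\qquad C^\ast=\lambda D .
\label{eq:norm}
\end{equation}

\subsection{Proof of Theorem 2}
Extend functions on $[0,1]$ by zero. Define $(Kf)(t)=\E[f(t-X)]$ and $(Jf)(t)=f(1-t)$, so that the adjoint of $K$ is $K^\ast=JKJ$. The bounds $\|K^n\|\le\Pr[\Sigma_n\le1]$ are summable, so $U=\sum_{n\ge0}K^n$ is the inverse of $I-K$. Then
\[
L=U+U^\ast-I=U(I-KK^\ast)U^\ast,
\]
and $L$ is positive semidefinite.

Let $a(t)=\Pr[W\le t]$ on $[0,1]$. Equation~(\ref{eq:W}) gives $\Pr[W>t]=\Pr[W+X<1-t]$, that is,
\begin{equation}
a+JKa=1\quad\text{a.e.}
\label{eq:a}
\end{equation}
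Put $g=(I-K)a=a+Ja-1$. Then $Jg=g$, $Ug=a$ and $U^\ast g=JUJg=Ja$. Hence $Lg=1$, and $\langle1,g\rangle=1-2\E[W]=D$. Any other solution $g_1$ has $\langle1,g_1\rangle=\langle Lg,g_1\rangle=\langle g,1\rangle$. Formula~(\ref{eq:var}) follows from
\[
2\langle1,f\rangle-\langle f,Lf\rangle=D-\langle f-g,L(f-g)\rangle .
\]
Over constants the maximum is $1/\langle1,L1\rangle=1/(2V(1)-1)$.\eop

\subsection{Proof of Theorem 3}
Theorem~\ref{th:var} gives $C\le C^\ast$, and optimality of the constants is shown in Sect.~\ref{sec:hyper}. By~(\ref{eq:norm}) it remains to prove
\begin{equation}
2V(1)-1<\kappa/D .
\label{eq:goal}
\end{equation}
Replacing $X$ by $\min(X,1)$ changes neither~(\ref{eq:W}) nor $V$ on $[0,1]$. From now on $X$ is an arbitrary random variable in $(0,1]$. We call a value \emph{short} if it is at most $1/2$, and \emph{long} otherwise.

We compare both sides of~(\ref{eq:goal}) with one linear functional of the law of $X$. Let
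\[
h(x)=\min\Big(\frac{2x}{1+x},\,1\Big),\qquad q(t)=\E[h(X/t)],\qquad q=q(1).
\]
Lemmas~\ref{lem:short} and~\ref{lem:V} give a renewal inequality, $V(t)\le\kappa t/q(t)$. Lemma~\ref{lem:D} gives $h(D)\le q$, with a remainder. These alone yield only $2V(1)-\kappa\le\kappa/D$. The remainder and one more use of the renewal equation close the gap.

Introduce the probability measure $P(dx)=h(x)\Pr[X\in dx]/q$. For $0<t\le1$,
\begin{equation}
\frac{q(t)}{q}=\int\frac{h(s/t)}{h(s)}\,P(ds)=\int\frac{1+s}{s+\max(s,t)}\,P(ds).
\label{eq:qt}
\end{equation}
By Jensen's inequality, $q/q(t)$ is at most the $P$-average of the reciprocal of this integrand. Taking $t=\bx$, we obtain
\begin{equation}
1-\frac1{h(x)}\Big[1-\frac{q\,\bx}{q(\bx)}\Big]\le\int n(x,s)\,P(ds),
\label{eq:jensen}
\end{equation}
where $\bx/q(\bx)$ is read as $0$ at $x=1$, and
\[
n(x,s)=\begin{cases}
\dfrac{\bx\,(s-x)}{2(1+s)}, & x+s\le1,\\[3mm]
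\dfrac{\bx}{2}\Big[1-\dfrac{(1+x)\,\bs}{x(1+s)}\Big], & x+s\ge1 .
\end{cases}
\]
For short $x$ and long $s$ we shall also need
\[
\ell(x,s)=\frac{\bs}{2s}\Big[\frac{2(1+s)\max(x,\bs)}{\kappa(1+x)}-1\Big],\qquad
\Gamma(x,s)=\frac{(s-x)^2}{s(1+x)(1+s-2x)} .
\]
The following elementary inequalities are proved in Appendix~\ref{app:ineq}.

\begin{lemma}
\label{lem:elem}
Let $x,s\in(0,1]$.
\begin{itemize}
\item[$(a)$] $n(x,s)+n(s,x)\le\frac12(x\bs+s\bx)(1-\bx\bs)$.
\item[$(b)$] If $x$ and $s$ are short, then $n(x,s)+n(s,x)\le1/24$.
\item[$(c)$] If $x$ is short and $s$ is long, then $n(x,s)+\ell(x,s)\le\Gamma(x,s)+1/10$.
\item[$(d)$] $(6+2z)\varphi(z)\le3$ for all real $z$.
\item[$(e)$] $\big[z+2+\frac{12-5z}{9}\,c-\frac{30+14z}{9}\,c^2\big]\varphi(z)\le\kappa$ for all $z,c\ge0$.
\end{itemize}
\end{lemma}

We first bound $V(1)$ when the only long value is $1$. The tool is the classical Cram\'er--Lundberg exponent; see, e.g.,~\cite{Asmussen}.

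\begin{lemma}
\label{lem:short}
If $\Pr[1/2<X<1]=0$, then $qV(1)\le\kappa$.
\end{lemma}

\pf Let $k=\Pr[X=1]$. If $k=1$, then $qV(1)=1$. The case $k=0$ follows from the others by moving a fraction $\epsilon$ of the mass to $1$ and letting $\epsilon\to0$, using monotone convergence. So let $0<k<1$, and write $\E'$ for expectation restricted to $\{X\le1/2\}$. Define $\theta>0$ and $c$ by
\[
\E'[e^{\theta X}]=1,\qquad c=\frac1\theta-\frac{\E'[X]}{k}.
\]
The function
\[
v(t)=\frac1k\Big[t+c-\frac{1-e^{-\theta(t+c)}}{\theta}\Big]=\frac\theta k\,(t+c)^2\varphi(\theta(t+c))
\]
is nonnegative on the whole line, and substitution gives $v(t)=t+\E'[v(t-X)]$. Thus $v$ satisfies~(\ref{eq:renewal}) on $[0,1]$, and $V(1)\le v(1)$.

Since $k=\E'[e^{\theta X}-1]$, we have $kc=\theta\,\E'[X^2\varphi(-\theta X)]$. Hence $c>0$. Since $\varphi$ is decreasing, Lemma~\ref{lem:elem}$(d)$ gives
\[
\theta\,\E'[X^2]\ge\frac{kc}{\varphi(-\theta/2)}\ge kc\Big(2-\frac\theta3\Big).
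\]
For short $x$ we have $h(x)\le2x-\frac43x^2$. So $q\le k+2\E'[X]-\frac43\E'[X^2]$, and
\[
\frac{\theta q}{k}\le\theta\Big(1-\frac{14}9c\Big)+2\Big(1-\frac43c\Big).
\]
With $z=\theta(1+c)$ it follows that
\begin{align*}
qV(1)&\le\Big[z(1+c)\Big(1-\frac{14}9c\Big)+2(1+c)^2\Big(1-\frac43c\Big)\Big]\varphi(z)\\
&=\Big[z+2+\frac{12-5z}9c-\frac{30+14z}9c^2-\frac83c^3\Big]\varphi(z).
\end{align*}
This is at most $\kappa$ by Lemma~\ref{lem:elem}$(e)$.\eop

We remove the restriction by examining the time scale at which the inequality is worst.

\begin{lemma}
\label{lem:V}
For every law of $X$ and every $t\in(0,1]$, we have $V(t)\le\kappa\,t/q(t)$.
\end{lemma}

\pf The function $q(t)V(t)/t$ is continuous on $(0,1]$ and tends to $1$ as $t\to0$. If the lemma fails, it has a maximum $\kappa_0>\kappa$ at some $t_0$. Replacing $X$ by $\min(X/t_0,1)$, we may assume $t_0=1$. Thus
\begin{equation}
V(t)\le\kappa_0\,t/q(t)\quad(0<t\le1),\qquad V(1)=\kappa_0/q .
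\label{eq:contact}
\end{equation}
The renewal equation, (\ref{eq:contact}) and~(\ref{eq:jensen}) give
\[
1=\E[V(1)-V(1-X)]\ge\kappa_0\int\Big[1-\frac{q\,\bx}{q(\bx)}\Big]\frac{P(dx)}{h(x)}\ge\kappa_0\Big(1-\iint n\,dP\,dP\Big).
\]
Put $p_j=\int\bx^{\,j}P(dx)$. By Lemma~\ref{lem:elem}$(a)$,
\[
0.244<2\Big(1-\frac1{\kappa_0}\Big)\le p_1(1-p_1)-p_2(p_1-p_2)\le\frac14 .
\]
So $\kappa_0\le8/7$, $p_1>0.42$ and $p_2(p_1-p_2)<0.006$. Since $p_2\ge p_1^2$, we get
\begin{equation}
p_1-p_2<0.035,\qquad p_2>3/8 .
\label{eq:local}
\end{equation}

Let $\widetilde q$ and $\widetilde V$ correspond to the law obtained by moving all long values to $1$. Then
\[
\widetilde q-q=\E\Big[\frac{1-X}{1+X};X>\frac12\Big]=q\int_{x>1/2}\frac{\bx}{2x}\,P(dx)\le2q\,(p_1-p_2),
\]
and therefore $\kappa_0\,\widetilde q/q\le\frac87\cdot1.07<\frac54$.

Next let $1/2<x<1$, and take $t=\bx$ in~(\ref{eq:qt}). The integrand exceeds $1$ by $x/(\bx+s)$ if $s\le\bx$, and by $\bs/(2s)$ otherwise. Both amounts are at least $2x\bs^2$, because $\bs^2(1+2s)\le1$ and $4s\bs\le1$. By~(\ref{eq:local}),
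\[
\Big(\frac{q(\bx)}q\Big)^2\ge\Big(1+\frac34x\Big)^2\ge\frac54(1+x)\ge\frac{\kappa_0\widetilde q}{q}\,(1+x).
\]
Together with~(\ref{eq:contact}), this gives
\begin{equation}
\frac{V(\bx)^2}{\bx}\le\frac{\kappa_0}{q\,\widetilde q}\cdot\frac{1-x}{1+x}.
\label{eq:long}
\end{equation}

Split each term $\E[(1-\Sigma_n)^+]$ of $V(1)$ according to the number of long interarrivals in $\Sigma_n$. The parts with none add up to $\widetilde V(1)$, and the parts with two or more vanish. If there is exactly one, of size $x<1$, let $\sigma$ and $\sigma'$ be the sums of the interarrivals before and after it. Then
\[
(\bx-\sigma-\sigma')^+\le(\bx-\sigma)^+(\bx-\sigma')^+/\bx .
\]
Sum over the numbers of terms in $\sigma$ and $\sigma'$, and use independence. With Lemma~\ref{lem:short} and~(\ref{eq:long}) we find
\[
\frac{\kappa_0}q=V(1)\le\widetilde V(1)+\E\Big[\frac{V(1-X)^2}{1-X};\frac12<X<1\Big]\le\frac{\kappa}{\widetilde q}+\kappa_0\Big(\frac1q-\frac1{\widetilde q}\Big).
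\]
Hence $\kappa_0\le\kappa$, a contradiction.\eop

We now turn to the throughput. Note that $0<D\le1$, since $C^\ast\ge C>0$.

\begin{lemma}
\label{lem:D}
Let $\Gamma_0=\iint_{x\le1/2<s}\Gamma(x,s)P(dx)P(ds)$. Then $q-h(D)\ge q^2\Gamma_0\ge0$. Consequently,
\begin{equation}
\frac1q+\Gamma_0\le\frac1{h(D)}=\frac12+\frac1{2D}.
\label{eq:gain}
\end{equation}
\end{lemma}

\pf Let $a$ be as in~(\ref{eq:a}). Its integral is $(1+D)/2$, so $b=2a/(1+D)$ has integral $1$. Define
\[
Q(s)=\int_0^1b(t)^2dt+\int_0^{\bs}b(t)b(\bs-t)\,dt=\int_{\bs}^1b(t)^2dt+2\int_0^{\bs}\Big(\frac{b(t)+b(\bs-t)}2\Big)^2dt .
\]
The inner product of~(\ref{eq:a}) with $a$ gives $\E[Q(X)]=2/(1+D)$. Hence the function $e(s)=Q(s)-2/(1+s)$ satisfies $\E[e(X)]=q-h(D)$.

Let $x$ be short, $s\ge x$, and $Z_x=\int_{\bx}^1b(t)\,dt$. Apply the Cauchy--Schwarz inequality to the second form of $Q(s)$, separately on $[\bx,1]$ and on $[0,\bx]$. This gives
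\begin{equation}
e(s)\ge\frac{Z_x^2}{x}+\frac{(1-Z_x)^2}{s-x+\bs/2}-\frac2{1+s}=\frac{1+s}{x(1+s-2x)}\Big(Z_x-\frac{2x}{1+s}\Big)^2 .
\label{eq:CS}
\end{equation}
In particular $e\ge0$. The coefficient on the right decreases with $s$. Using~(\ref{eq:CS}) once at $s=x$ and once at a long $s$, the triangle inequality yields
\[
\Big(\sqrt{e(x)}+\sqrt{e(s)}\Big)^2\ge\frac{1+s}{x(1+s-2x)}\Big(\frac{2x}{1+x}-\frac{2x}{1+s}\Big)^2=h(x)h(s)\Gamma(x,s).
\]
Let $\zeta=\sqrt{e(X)}$ if $X$ is short, and $\zeta=-\sqrt{e(X)}$ otherwise. If $\zeta'$ is an independent copy of $\zeta$, then
\[
q-h(D)=\E[\zeta^2]\ge\tfrac12\E[(\zeta-\zeta')^2]\ge q^2\Gamma_0 .
\]
Dividing by $q\,h(D)\le q^2$ gives~(\ref{eq:gain}).\eop

\vspace*{5pt}
We can now prove~(\ref{eq:goal}). Define
\[
\xi(x)=1-\frac1{h(x)}\Big[1-\frac q\kappa V(\bx)\Big].
\]
The renewal equation $V(1)=1+\E[V(1-X)]$ becomes
\begin{equation}
V(1)=1-\kappa+\kappa\Big(\frac1q+\int\xi\,dP\Big).
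\label{eq:onestep}
\end{equation}
For short $x$, Lemma~\ref{lem:V} and~(\ref{eq:jensen}) give
\begin{equation}
\xi(x)\le\int n(x,s)\,P(ds).
\label{eq:xishort}
\end{equation}

For long values we use another bound. Let $\mu(t)=\E[\min(X/t,1)]$. Convexity of $V$ gives $V(t)\le t+(1-\mu(t))V(t)$, so $V(t)\le t/\mu(t)$. Let $p=P((1/2,1])$ and $\tau(s)=\bs/(2s)$. If $p>0$, let $\tau_0$ be the mean of $\tau$ under $P$ conditioned on the long values. For $1/2<s<1$,
\[
\frac{\mu(\bs)}q=p\,(1+\tau_0)+\int_{x\le1/2}\frac{1+x}{2\max(x,\bs)}\,P(dx),
\]
and so, by Jensen's inequality,
\[
\frac q{\mu(\bs)}\le\frac p{1+\tau_0}+\int_{x\le1/2}\frac{2\max(x,\bs)}{1+x}\,P(dx).
\]
Therefore
\begin{equation}
\xi(s)\le\tau(s)\Big[\frac{(1+s)\,q}{\kappa\,\mu(\bs)}-1\Big]\le p\,\tau(s)\Big[\frac{1+s}{\kappa(1+\tau_0)}-1\Big]+\int_{x\le1/2}\ell(x,s)\,P(dx).
\label{eq:xilong}
\end{equation}
At $s=1$ both ends of~(\ref{eq:xilong}) vanish. The quantity $\tau(s)(1+s)=2\tau(1+\tau)/(1+2\tau)$ is concave in $\tau$. Hence the integral over long $s$ of the first term on the right is at most
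\[
p^2\Big[\frac{2\tau_0}{\kappa(1+2\tau_0)}-\tau_0\Big]\le p^2\Big(\frac1{\sqrt{1.139}}-\frac1{\sqrt2}\Big)^2\le0.053\,p^2,
\]
where we replaced $\kappa$ by $1.139$ and maximized over $\tau_0$.

Integrate~(\ref{eq:xishort}) and~(\ref{eq:xilong}), and apply Lemma~\ref{lem:elem}$(b)$ and $(c)$:
\[
\int\xi\,dP\le\Gamma_0+\frac{(1-p)^2}{48}+\frac{p(1-p)}{10}+0.053\,p^2\le\Gamma_0+0.053 .
\]
Inserting this and~(\ref{eq:gain}) into~(\ref{eq:onestep}), we conclude that
\[
2V(1)-1\le\frac\kappa D+1-0.894\,\kappa<\frac\kappa D .
\]
This is~(\ref{eq:goal}).\eop

\subsection{Proof of Corollary 1}
In the original time unit, $h(D)\le q$ implies $D/(\Delta+D)\le\E[X/(\Delta+X)]$. Use $\Delta x/(\Delta+x)=x-x^2/(\Delta+x)$ on both sides, together with $D\le\E[X]$, to get
\[
\Delta\,(\E[X]-D)\ge\E\Big[\frac{\Delta X^2}{\Delta+X}\Big]-\E[X]^2 .
\]
By monotone convergence the right side tends to $\VAR[X]$. Thus $\liminf\lambda\Delta(1-C^\ast)\ge\gamma$. If $\gamma<\infty$, then $\lambda\Delta(1-C)\to\gamma$ by~\cite[Cor.~1]{MMHT}, and $C^\ast\ge C$ gives the matching upper bound.\eop

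\section{Examples}
\label{sec:ex}
In this section $\lambda=1$ and $\Delta=\delta$.

\subsection{Hyperexponential Traffic and Optimality of the Constants}
\label{sec:hyper}
Suppose that $\rho(t)=1+\beta e^{-\theta t}$, with $\theta>0$, so that $\gamma=1+2\beta/\theta$. The case $\beta=0$ is Poisson. Every $\beta>0$ arises from a mixture of two exponential laws. Indeed, the corresponding Laplace transform of the interarrival density is
\[
\frac{(1+\beta)s+\theta}{s^2+(1+\beta+\theta)s+\theta}.
\]
Its zero lies between its two negative poles, so both residues are positive.

Put $\omega=\theta\sqrt\gamma$ and
\[
g_0(t)=\frac1\gamma+\frac{(1-1/\gamma)\cosh(\omega(t-\delta/2))}{\cosh(\omega\delta/2)+\sqrt\gamma\,\sinh(\omega\delta/2)} .
\]
The problem $u''=\theta^2u-2\beta\theta g_0$, $u'(0)=\theta u(0)$, $u'(\delta)=-\theta u(\delta)$ has a unique solution. Both $1-g_0(t)$ and $\beta\int_0^\delta e^{-\theta|t-s|}g_0(s)\,ds$ solve it, so they are equal. Hence $Lg_0=1+G$, where $G=\int_0^\delta g_0$, and Theorem~\ref{th:var} gives
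\[
C^\ast=\frac G{1+G},\qquad G=\frac\delta\gamma+\frac{2(1-1/\gamma)}{\theta\,[\gamma+\sqrt\gamma\,\coth(\omega\delta/2)]} .
\]
On the other hand, (\ref{eq:C}) reads
\[
C=\frac{\delta}{1+\delta+(\gamma-1)\,\theta\delta\,\varphi(\theta\delta)} .
\]
For $\gamma=1$ both values equal $\delta/(1+\delta)$. Now fix $\delta$, take $\theta=z_\ast/\delta$, and let $\gamma\to\infty$. Then $\gamma C^\ast\to\delta(1+2/z_\ast)$ and $\gamma C\to\delta/(z_\ast\varphi(z_\ast))$. So $C^\ast/C\to R(z_\ast)=\kappa$, which completes the proof of Theorem~\ref{th:sharp}.

The worst traffic for~(\ref{eq:C}) thus consists of rare dense bursts, with exponential durations of mean $\Delta/z_\ast$.

\subsection{Uniform Interarrivals}
Let $X$ be uniform on $[0,2]$ and $\delta\le2$. Equation~(\ref{eq:W}) becomes $a'(t)=a(\delta-t)/2$ with $a(\delta)=1$. It is solved by $a(t)=\sin\frac{\pi-\delta+2t}4\big/\sin\frac{\pi+\delta}4$, whence
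\[
C^\ast=4-\delta-4\tan\frac{\pi-\delta}4 .
\]
At $\delta=2$ this gives $C^\ast\approx0.826$, against $C\approx0.821$.

\section{Ordering of Embedding Capacities}
\label{sec:order}
Write $X\le_vX'$ if $\E[\phi(X)]\le\E[\phi(X')]$ for every convex $\phi$ for which the expectations exist. This forces equal means. In~\cite[Th.~5]{MMHT} the approximation $C$ is shown to be monotone in this order. The true capacity is monotone too, at each node separately.

\begin{theorem}[Ordering of $C^\ast$]
\label{th:order}
Let $C_1^\ast$ and $C_2^\ast$ be the capacities of renewal traffic with interarrivals $(X,Y)$ and $(X',Y')$, respectively. If $X\le_vX'$ and $Y\le_vY'$, then $C_1^\ast\ge C_2^\ast$ for every $\Delta$. Moreover, for renewal or stationary traffic, $C^\ast$ is a concave function of $\Delta$.
\end{theorem}

\pf Start the dam empty. By induction in~(\ref{eq:cum}), $O_n$ is a minimum of linear functions of $(\Delta,X_1,Y_1,\dots,X_n,Y_n)$, and so it is concave. Replacing the independent interarrivals one at a time by more variable ones cannot increase $\E[O_n]$. The rates do not change, so both claims follow from~(\ref{eq:D}) and Theorem~\ref{th:dam}.\eop

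In particular, the comparisons in~\cite[Sect.~VI]{MMHT}, with Poisson traffic and within parametric families, hold for $C^\ast$ as well, since they are all derived from $\le_v$.

\section{Conclusion}
\label{sec:concl}
The embedding capacity of independent cover traffic is determined by the throughput of a finite dam. For i.i.d.\ renewal traffic, the closed form~(\ref{eq:C}) is always achievable, and $1/\kappa=0.877\ldots$ is the largest fraction of the capacity that it is guaranteed to reach. For unequal or non-renewal traffic we have the exact formula but no closed form with a comparable guarantee. Multi-hop flows are not treated here.

\appendices
\section{Proof of Theorem 1}
\label{app:dam}
The idea is to slide one stream along the other and integrate the size of the matching over the shift.

\emph{Step 1: a deterministic identity.}
Take finite streams $S_1<\dots<S_k$ and $T_1<\dots<T_l$, with gaps $X_i=S_i-S_{i-1}$ and $Y_j=T_j-T_{j-1}$. Shift the second stream by a real $z$, and put $Z_{ij}=T_j+z-S_i$. Run BGM and let $\nu(z)$ be the number of pairs. BGM preserves order: if $(i,j)$ and $(i',j')$ are matched and $i<i'$, then $j<j'$, since otherwise $S_i$ would have preferred $T_{j'}$. Define two sets of shifts,
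\begin{align*}
\cA_{ij}&=\{z:\ Z_{ij}\ge0,\ \text{and $T_j$ is matched to no $S_{i'}$ with $i'<i$}\},\\
\cB_{ij}&=\{z:\ Z_{ij}\le\Delta,\ \text{and $S_i$ is matched to no $T_{j'}$ with $j'<j$}\}.
\end{align*}
The pair $(i,j)$ is matched exactly on $\cA_{ij}\cap\cB_{ij}$. By order preservation, $\cA_{ij}\cup\cB_{ij}$ contains $\{0\le Z_{ij}\le\Delta\}$. We claim that
\begin{equation}
\cA_{ij}=\{Z_{ij}\ge0\}\setminus\cB_{i-1,j}\quad(i\ge2),\qquad
\cB_{ij}=\{Z_{ij}\le\Delta\}\setminus\cA_{i,j-1}\quad(j\ge2).
\label{eq:AB}
\end{equation}

For the first identity, let $Z_{ij}\ge0$. On $\cB_{i-1,j}$, the point $T_j$ is admissible for $S_{i-1}$, which takes no earlier point. So $T_j$ is taken by $S_{i-1}$ or was taken before. Conversely, if $T_j$ is matched to $S_{i'}$ with $i'<i$, then $Z_{i-1,j}\le Z_{i'j}\le\Delta$, and order preservation puts $z$ in $\cB_{i-1,j}$.

For the second, let $Z_{ij}\le\Delta$. On $\cA_{i,j-1}$, the point $T_{j-1}$ is admissible and free for $S_i$, which takes it or an earlier point. Conversely, if $S_i$ is matched to $T_{j'}$ with $j'<j$, then $Z_{i,j-1}\ge Z_{ij'}\ge0$, and order preservation puts $z$ in $\cA_{i,j-1}$.

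Now $Z_{i-1,j}=Z_{ij}+X_i$ and $Z_{i,j-1}=Z_{ij}-Y_j$. Induction in~(\ref{eq:AB}) shows that, up to endpoints, $\cA_{ij}=\{Z_{ij}\ge W_{ij}\}$ and $\cB_{ij}=\{Z_{ij}\le B_{ij}\}$, where $W_{1j}=0$, $B_{i1}=\Delta$, and
\[
W_{ij}=(B_{i-1,j}-X_i)^+,\qquad B_{ij}=\min(W_{i,j-1}+Y_j,\Delta).
\]
These numbers lie in $[0,\Delta]$, and the covering property above gives $W_{ij}\le B_{ij}$. Therefore
\begin{equation}
\int\nu(z)\,dz=\sum_{i,j}(B_{ij}-W_{ij})=\sum_{i,j\ge2}(B_{i-1,j}-W_{ij})+O(\Delta(k+l)),
\label{eq:sum}
\end{equation}
with an absolute implied constant. The passage $W_{i-1,j-1}\to B_{i-1,j}\to W_{ij}$ is one step of~(\ref{eq:dam}). So the last sum is the total release of fewer than $k+l$ dams, one on each diagonal $j-i=\text{const}$.

\emph{Step 2: stationary traffic.}
The maximum matching size is superadditive over adjacent intervals and is bounded by the number of points of $\cS$. Kingman's theorem~\cite{Kingman} states that a stationary ergodic superadditive process, with mean growing at most linearly, has a constant growth rate almost surely and in mean. Hence $M(t)/t\to r$ in both senses.

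Apply Step~1 to the points of $\cS$ and $\cT$ in $[0,t)$. On each diagonal, replace the dam by the Loynes solution built from the whole past of the two streams. This changes only its initial content, and so it changes its total release by at most $\Delta$. The release at $(i,j)$ is now a fixed function of $(X_i,X_{i-1},\dots)$ and $(Y_j,Y_{j-1},\dots)$.

Campbell's formula~\cite{BB} states that a functional seen from each point in $[0,t)$, summed over those points, has mean equal to the rate times $t$ times its Palm mean. Applying it to each of the two independent processes in~(\ref{eq:sum}), we get
\begin{equation}
\int\E[\nu(z)]\,dz=\lambda_S\lambda_T\,D\,t^2+O(t).
\label{eq:first}
\end{equation}

We compute the same integral in another way. By independence, $(\cS,\cT+z)$ has the law of $(\cS,\cT)$. The windows $[0,t)$ and $[z,t+z)$ overlap in an interval of length $(t-|z|)^+$. A matched pair not contained in the overlap has a point within $\Delta$ of one of the four endpoints. Hence $\E[\nu(z)]=\E[M((t-|z|)^+)]+O(1)$, uniformly in $z$ and $t$. Also $\nu(z)=0$ for $|z|>t+\Delta$. Thus
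\[
\int\E[\nu(z)]\,dz=2\int_0^t\E[M(u)]\,du+O(t)=r\,t^2+o(t^2).
\]
Comparison with~(\ref{eq:first}) gives $r=\lambda_S\lambda_TD$, and~(\ref{eq:rate}) gives $a)$.

\emph{Step 3: renewal traffic.}
If the interarrival law has a density and finite mean, any two delayed versions of the renewal process can be coupled to coincide after an almost surely finite time~\cite[Ch.~VII]{Asmussen}. In particular the stationary versions of $\cS$ and $\cT$ are mixing, so their pair is ergodic and Step~2 applies to it. Under the coupling, $\cS$ and $\cT$ differ from those versions in finitely many points. This does not affect $\lim M(t)/t$.

\emph{Step 4: equal laws.}
With $W_n'=\Delta-B_n$, the recursion~(\ref{eq:dam}) reads
\[
W_n'=(\Delta-Y_n-W_{n-1})^+,\qquad W_n=(\Delta-X_n-W_n')^+ .
\]
If $X\stackrel d=Y$, the equal mixture of the stationary laws of $W_0$ and $W_0'$ therefore solves~(\ref{eq:W}). Conversely, start the dam from any solution $W$, independent of the inputs. Then all $W_n$ and $W_n'$ have the law of $W$, so the mean release at each step is $\Delta-2\E[W]$. By~(\ref{eq:D}) this equals $D$.\eop

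\section{Proof of Lemma 1}
\label{app:ineq}
\emph{Parts $(a)$ and $(b)$.} By symmetry let $x\le s$. If $x+s\le1$, then
\[
n(x,s)+n(s,x)=\frac{(s-x)^2(s+x)}{2(1+x)(1+s)}\le\frac{(s-x)s^2}{2(1+s)} .
\]
This is at most $1/24$ when $s\le1/2$, which is $(b)$. It also gives $(a)$ in this case, since $x\bs+s\bx\ge s-x$ and $1-\bx\bs\ge s$. If $x+s\ge1$, the arithmetic--geometric mean inequality gives
\[
n(x,s)+n(s,x)\le\frac{\bx+\bs}2-\frac{\bx\bs}{\sqrt{xs}} .
\]
Now $(xs)^{-1/2}\ge1+\frac12(1-xs)\ge1+\frac12(x\bs+s\bx)$, and $\bx+\bs-2\bx\bs=x\bs+s\bx$. Part $(a)$ follows.

\emph{Part $(c)$ when $x\le\bs$.} Since $(1+x)(1+s-2x)\le1+s$, we have $\Gamma\ge(s-x)^2/(s(1+s))$. Using $x/s\le2x$,
\[
n-\Gamma\le\frac{s-x}{1+s}\Big(\frac{\bx}2-1+\frac xs\Big)\le\frac{s-x}{1+s}\cdot\frac{3x-1}2 .
\]
Also $2(1+s)\bs/\kappa\le3/(2\kappa)<4/3$ and $\bs/(2s)\le1/2$, so $\ell\le(1-3x)^+/6$. If $x\le1/3$, then $(s-x)/(1+s)\ge(1-2x)/3$, and
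\[
n+\ell-\Gamma\le x(1-3x)/3\le1/36 .
\]
If $x\ge1/3$, then $s-x\le1/3$, and $n+\ell-\Gamma\le\frac29\cdot\frac14=\frac1{18}$.

\emph{Part $(c)$ when $x\ge\bs$.} Write $y=\bs$. Since $\bx(1+x)/(2x)\ge3/4$ and $1/(2-y)\ge1/2+y/4$,
\[
n\le\frac{\bx}2-\frac38y-\frac3{16}y^2 .
\]
Since $2x/(\kappa(1+x))\le3/5$ and $1/s\ge1+y$,
\[
\ell\le y\Big(\frac3{10}-\frac1{5s}\Big)\le\frac y{10}-\frac{y^2}5 .
\]
Finally, use $u^2/w\ge u-w/4$ with $u=s-x$ and $w=s(1+s-2x)$. As $y\le x\le1/2$,
\[
\Gamma\ge\frac{\bx}{2(1+x)}-\frac{y\,(1+2x+y)}{4(1+x)}\ge\frac{\bx}{2(1+x)}-\frac5{12}y .
\]
Combining the three bounds, and maximizing separately in $x$ and in $y$,
\[
n+\ell-\Gamma\le\frac{x\bx}{2(1+x)}+\frac{17}{120}y-\frac{31}{80}y^2\le\frac{3-2\sqrt2}2+0.013<\frac1{10}.
\]

\emph{Part $(d)$.} For $z\ne0$ the claim is equivalent to $f(z):=e^z(z^2-4z+6)-6-2z\ge0$. This holds because $f(0)=f'(0)=0$ and $f''(z)=z^2e^z$. At $z=0$ there is equality.

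\emph{Part $(e)$.} Differentiation gives
\[
e^zR'(z)=\frac{(4-z)e^z-z^2-3z-4}{z^3}=\frac16-\sum_{j\ge5}\frac{j-4}{j!}\,z^{j-3}.
\]
This function is concave and decreasing on $[0,\infty)$. So it has a single zero $z_\ast$, at which $R$ is largest. It is positive at $z=2.4$, since $1.6\,e^{2.4}>17.6>16.96$. By concavity, $e^zR'(z)\ge(2.4-z)/14.4$ on $[0,2.4]$.

If $z\ge2.4$, the expression in $(e)$ is at most $R(z)\le\kappa$. Otherwise put $u=2.4-z$. Maximizing over $c$ bounds the expression by
\[
R(z)+\frac{25\,u^2\varphi(z)}{36\,(30+14z)} .
\]
On the other hand, Jensen's inequality gives $\varphi(u)\ge\frac12e^{-u/3}$, so
\[
\kappa-R(z)\ge\int_z^{2.4}\frac{2.4-t}{14.4}\,e^{-t}dt=\frac{u^2e^{-z}\varphi(u)}{14.4}\ge\frac{u^2e^{-0.8-2z/3}}{28.8}.
\]
It therefore suffices that $(30+14z)\,e^{-0.8-2z/3}\ge20\,\varphi(z)$. By $(d)$, this follows from
\[
(30+14z)(3+z)\,e^{-0.8-2z/3}\ge30,\qquad 0\le z\le2.4 .
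\]
The left side is log-concave. It exceeds $40$ at $z=0$ and exceeds $31$ at $z=2.4$, which proves the inequality.\eop

\begin{thebibliography}{99}
\bibitem{MMHT} S.~Marano, V.~Matta, T.~He, and L.~Tong, ``The embedding capacity of information flows under renewal traffic,'' arXiv:1103.2431, 2011; also \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013. Numbering refers to the arXiv version.
\bibitem{HeTong} T.~He and L.~Tong, ``Detection of information flows,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{VHT} P.~Venkitasubramaniam, T.~He, and L.~Tong, ``Anonymous networking amidst eavesdroppers,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{Sentenac} F.~Sentenac, N.~Noiry, M.~Lerasle, L.~M\'enard, and V.~Perchet, ``Online matching in geometric random graphs,'' arXiv preprint, 2023.
\bibitem{Ameen} T.~Ameen, F.~Sentenac, and S.~H. Yu, ``A uniformity principle for spatial matching,'' arXiv:2601.13426, 2026.
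\bibitem{KP83} H.~Kaspi and D.~Perry, ``Inventory systems of perishable commodities,'' \emph{Adv. Appl. Probab.}, vol.~15, 1983.
\bibitem{KP84} H.~Kaspi and D.~Perry, ``Inventory systems for perishable commodities with renewal input and Poisson output,'' \emph{Adv. Appl. Probab.}, vol.~16, 1984.
\bibitem{BKPS} O.~Boxma, O.~Kella, D.~Perry, and W.~Stadje, ``$M/G/1+D$ perishable inventory systems,'' preprint, 2025.
\bibitem{WHE} H.~Wu, Q.-M. He, and F.~S. Erenay, ``Double-sided queues and their applications to vaccine inventory management,'' \emph{Naval Res. Logist.}, vol.~72, 2025.
\bibitem{Vlasiou} M.~Vlasiou, ``A non-increasing Lindley-type equation,'' \emph{Queueing Syst.}, vol.~56, 2007.
\bibitem{Chipman} J.~S. Chipman, K.~R. Kadiyala, A.~Madansky, and J.~W. Pratt, ``Efficiency of the sample mean when residuals follow a first-order stationary Markoff process,'' \emph{J. Amer. Statist. Assoc.}, vol.~63, 1968.
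\bibitem{BB} F.~Baccelli and P.~Br\'emaud, \emph{Elements of Queueing Theory}, 2nd~ed. Springer, 2003.
\bibitem{Glover} F.~Glover, ``Maximum matching in a convex bipartite graph,'' \emph{Naval Res. Logist. Quart.}, vol.~14, 1967.
\bibitem{Blum} A.~Blum, D.~Song, and S.~Venkataraman, ``Detection of interactive stepping stones: Algorithms and confidence bounds,'' in \emph{Proc. Recent Advances in Intrusion Detection}, 2004.
\bibitem{Loynes} R.~M. Loynes, ``The stability of a queue with non-independent inter-arrival and service times,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~58, 1962.
\bibitem{Asmussen} S.~Asmussen, \emph{Applied Probability and Queues}, 2nd~ed. Springer, 2003.
\bibitem{Kingman} J.~F.~C. Kingman, ``The ergodic theory of subadditive stochastic processes,'' \emph{J. Roy. Statist. Soc. Ser. B}, vol.~30, 1968.
\end{thebibliography}

\end{document}
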